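\documentclass[a4paper]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ii}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\inti}{int}
\numberwithin{equation}{section}

\title[The volume of random circumscribed polytopes]{A direct proof of the
volume formula for random circumscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, Secondary 60D05, 52A27}

\begin{document}

\begin{abstract}
Fodor, Hug and Ziebarth found the asymptotic behaviour of the expected volume
of an intersection of $n$ random half-spaces containing a convex body that
slides freely in a ball. We give a short proof of their theorem, including its
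weighted form, under the original hypotheses. The proof estimates the
probability that one hyperplane cuts off a given point and then applies
dominated convergence. It uses neither polar bodies nor inscribed polytopes.
The same estimate also gives their variance bound and strong law of large
numbers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

This note concerns the approximation of a convex body $K\subset\R^d$, $d\ge2$,
from the outside by random half-spaces. Let $K_1$ be the set of points at
distance at most $1$ from $K$. Restrict the motion invariant measure on
hyperplanes to those that meet $K_1$ but miss the interior of $K$, and
normalize it to a probability measure. Let $H_1,H_2,\ldots$ be independent
hyperplanes with this distribution, let $H_i^-$ be the closed half-space
bounded by $H_i$ that contains $K$, and put
$K^{(n)}:=H_1^-\cap\dots\cap H_n^-$. As this set may be unbounded, one studies
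the volume $V(K^{(n)}\cap K_1)$.

Circumscribed random polygons go back to R\'enyi and Sulanke \cite{ReSu1968}.
In higher dimensions, Kaltenbach \cite{Ka1990} obtained volume asymptotics for
sufficiently smooth bodies (for this thesis we rely on the accounts in
\cite{BoFoHu2010} and \cite{Sch2019}). The mean width was treated by
B\"or\"oczky and Schneider \cite{BoSch2010} and by B\"or\"oczky, Fodor and Hug
\cite{BoFoHu2010}. The three theorems below are due to Fodor, Hug and Ziebarth
\cite{FoHuZi2016}, and our contribution is a simpler proof of them.

To state them, recall that $K$ \emph{slides freely} in a ball $B$ if every
boundary point of $B$ belongs to some translate of $K$ contained in $B$. Such a
body may have singular boundary points. We write $\kappa(x)$ for the
generalized Gaussian curvature at $x\in\partial K$, $\HH^{d-1}$ for
$(d-1)$-dimensional Hausdorff measure, $\kappa_j$ for the volume of the
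$j$-dimensional unit ball, and
\[
c_d:=\frac{(d\kappa_d)^{\frac{2}{d+1}}\,\Gamma(\frac{2}{d+1})}
{(d+1)^{\frac{d-1}{d+1}}\,\kappa_{d-1}^{\frac{2}{d+1}}}.
\]

The main result is the formula for the expectation.

\begin{theorem}\label{main}
If the convex body $K\subset\R^d$ slides freely in some ball, then
\[
\lim_{n\to\infty} n^{\frac{2}{d+1}}\,\E\bigl(V(K^{(n)}\cap K_1)-V(K)\bigr)
=c_d\int_{\partial K}\kappa(x)^{-\frac{1}{d+1}}\,\HH^{d-1}(\D x).
\]
\end{theorem}

It is accompanied by a variance bound and a strong law.

\begin{theorem}\label{var}
Under the same hypothesis, there is a constant $C$, depending only on $K$, with
$\Var V(K^{(n)}\cap K_1)\le C\,n^{-\frac{d+3}{d+1}}$ for all $n\ge1$.
\end{theorem}

\begin{theorem}\label{lln}
Under the same hypothesis, $n^{\frac{2}{d+1}}(V(K^{(n)}\cap K_1)-V(K))$
converges almost surely to the limit in Theorem~\ref{main}.
\end{theorem}

In \cite{FoHuZi2016}, Theorem~\ref{main} is deduced from a theorem on the
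weighted mean width of random polytopes inscribed in the polar body $K^*$. That
route requires showing that a ball rolls freely in $K^*$, bounding the
probability that $K^{(n)}\not\subset K_1$, and transporting a curvature
integral from $\partial K^*$ to the sphere and then to $\partial K$, by means
of relations between the generalized curvatures of $K$ and $K^*$. We need none
of these steps. If $p(y)$ is the probability that $y\notin H_1^-$, then the
expectation in Theorem~\ref{main} equals
\begin{equation}\label{start}
\int_{K_1\setminus K}(1-p(y))^n\,\D y.
\end{equation}
We write $y=(1+t)x$ with $x\in\partial K$, bound $p(y)$ from below by a
multiple of $t^{(d+1)/2}$, find its asymptotic behaviour as $t\to0$, and pass
to the limit under the integral. Apart from calculus, the only outside
ingredient is Alexandrov's theorem, which is already needed to define $\kappa$.
For the variance, a direct covariance estimate replaces the Efron--Stein
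inequality. The theorems of \cite{FoHuZi2016} on inscribed polytopes are
neither used nor reproved here.

Several of the ideas have appeared before. The Poisson version of
\eqref{start} is in Schneider \cite[Section~3]{Sch2019}, who attributes a
related formula to Kaltenbach and uses it for a lower bound. The sublevel sets
of $p$ occur in \cite{BoSch2010} and are the separation bodies of
\cite{Sch2019}. A limit formula for their volume, which involves the integral
in Theorem~\ref{main} and is credited to Mordhorst, is reported without proof
in \cite[Section~2]{Sch2019}. Besau and Werner \cite{BeWe2023} relate these
bodies to polars of floating bodies. For planar Poisson--Voronoi cells, Calka,
Demichel and Enriquez \cite{CaDeEn2016} also argue by estimating the effect of
adding one point to $K$. Radial integration over $\partial K$ followed by
dominated convergence is the scheme used by Sch\"utt and Werner
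\cite{SchWe1990} for floating bodies and by Werner \cite{We1994} for
illumination bodies. Finally, Lemma~\ref{lem:sep} below plays the part of the
cap estimates in \cite{FoHuZi2016}.

Section~2 fixes the notation, and Section~3 contains the estimates for $p$. In
Section~4, we prove Theorems~\ref{main}--\ref{lln} in the generality of
\cite[Section~4]{FoHuZi2016}, that is, with a density for the hyperplanes and a
weight for the volume.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We refer to \cite{Sch2014} for the basic notions of convexity. The unit ball
and unit sphere of $\R^d$ are $B^d$ and $S^{d-1}$, the support function of $K$
is $h_K(v):=\max_{y\in K}\langle y,v\rangle$, and $a_+:=\max\{a,0\}$.
Throughout, $K$ is a compact convex set with interior points that slides freely
in a ball of radius $R$. Theorems~\ref{main}--\ref{lln} are translation
invariant, so we assume that
\[
r_0B^d\subset K\subset r_1B^d\quad\text{for some } r_0,r_1>0.
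\]
The notation $f\ll g$ means $f\le Cg$, with a constant $C$ depending only on
$K$ and on the weights $q$ and $\lambda$ introduced later.

Let $u$ be an outer unit normal of $K$ at $x\in\partial K$. By the sliding
condition, $K$ lies in a ball of radius $R$ whose boundary point with outer
normal $u$ belongs to $K$. This point is the only maximizer of
$\langle\cdot,u\rangle$ on the ball, hence also on $K$, and so it equals $x$.
Thus $K\subset x-Ru+RB^d$, that is,
\begin{equation}\label{slide}
\|y-x\|^2\le 2R\,\langle x-y,u\rangle\quad\text{for all }y\in K.
\end{equation}

For $z\in u^\perp$, put $f(z):=\inf\{s: x+z-su\in K\}$, where
$\inf\emptyset=\infty$. The point $x$ is called \emph{normal} if
\begin{equation}\label{taylor}
f(z)=\tfrac12\langle Az,z\rangle+o(\|z\|^2)\quad\text{as }z\to 0
\end{equation}
for a symmetric linear map $A$ of $u^\perp$. In this case $u$ is the only outer
unit normal at $x$. It is denoted by $\sigma_K(x)$, and $\kappa(x):=\det A$.
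Alexandrov's theorem states that $\HH^{d-1}$ almost all boundary points of a
convex body are normal (see \cite[Section~2.6]{Sch2014}). From \eqref{slide} we
get
\begin{equation}\label{flower}
f(z)\ge \frac{\|z\|^2}{2R}\quad\text{for all }z\in u^\perp.
\end{equation}
Hence, at a normal point, all eigenvalues of $A$ are at least $1/R$, and
$\kappa(x)\ge R^{-(d-1)}$.

Each point outside $K$ can be written in exactly one way as $(1+t)x$ with
$x\in\partial K$ and $t>0$. In these polar coordinates, the volume element is
\begin{equation}\label{polar}
\D y=(1+t)^{d-1}\,h_K(\sigma_K(x))\,\D t\,\HH^{d-1}(\D x).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation of a point by a random hyperplane}

We first describe the general probability model of
\cite{BoFoHu2010,FoHuZi2016}. Let $q$ be a nonnegative measurable function on
\[
D_K^1:=\{(s,v)\in\R\times S^{d-1}: h_K(v)\le s\le h_K(v)+1\}
\]
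which is positive and continuous at each point $(h_K(v),v)$, and for which
\[
(d\kappa_d)^{-1}q(s,v)\,\D s\,\HH^{d-1}(\D v)
\]
is a probability measure on $D_K^1$. From now on, the independent half-spaces
$H_i^-$ have the form $\{y:\langle y,v\rangle\le s\}$, where $(s,v)$ has this
distribution. The model of Section~1 is the case $q\equiv1$. By compactness,
there are $q_0>0$ and $0<\delta\le\min\{1,1/r_1\}$ such that
\begin{equation}\label{qzero}
q(s,v)\ge q_0\quad\text{whenever } h_K(v)\le s\le(1+\delta)h_K(v).
\end{equation}
Note that $(1+\delta)K\subset K_1$.

\subsection{The support function at a boundary point}
For $x\in\partial K$ and $v\in S^{d-1}$, let
\[
g_x(v):=h_K(v)-\langle x,v\rangle=\max_{y\in K}\langle y-x,v\rangle\ge0.
\]
Part (b) of the next lemma is a form of the classical fact that Legendre
transformation inverts the Hessian.

\begin{lemma}\label{lem:g}
Let $u$ be an outer unit normal of $K$ at $x\in\partial K$. For $w\in u^\perp$
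with $\|w\|<1$, put $v(w):=w+\sqrt{1-\|w\|^2}\,u$.
\begin{itemize}
\item[(a)] $g_x(v)\le\frac R2\|v-u\|^2$ for all $v\in S^{d-1}$.
\item[(b)] If $x$ is normal, then
$g_x(v(w))=\frac12\langle A^{-1}w,w\rangle+o(\|w\|^2)$ as $w\to0$.
\item[(c)] If $x$ is normal, then there is $c(x)>0$ with
$g_x(v)\ge c(x)\|v-u\|^2$ for all $v\in S^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $y\in K$, inequality \eqref{slide} gives
\[
\langle y-x,v\rangle\le\|y-x\|\,\|v-u\|-\frac{\|y-x\|^2}{2R}
\le\frac R2\|v-u\|^2.
\]

(b) Let $w$ be so small that $a:=\sqrt{1-\|w\|^2}\ge\frac12$. By the definition
of $f$,
\[
g_x(v(w))=\max_{z\in u^\perp}\bigl(\langle z,w\rangle-af(z)\bigr).
\]
By \eqref{flower}, the expression in brackets is negative for $\|z\|>4R\|w\|$,
so the maximum may be taken over the ball $\|z\|\le4R\|w\|$. By \eqref{taylor},
the expression equals
$\langle z,w\rangle-\frac12\langle Az,z\rangle+o(\|w\|^2)$, uniformly on this
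ball. The quadratic part attains its maximum
$\frac12\langle A^{-1}w,w\rangle$ at $z=A^{-1}w$, which lies in the ball
because $\|A^{-1}\|\le R$.

(c) In a neighbourhood of $u$, this follows from (b), since $A^{-1}$ is
positive definite and $\|v(w)-u\|/\|w\|\to1$. On the rest of the sphere, $g_x$
has a positive minimum, as it is continuous and vanishes only at the unique
normal $u$.
\end{proof}

\subsection{The probability of separation}
Recall that $p(y):=\PP(y\notin H_1^-)$.

\begin{lemma}\label{lem:sep}
There is a constant $\gamma>0$, depending only on $K$ and $q$, such that
\begin{equation}\label{lower}
p((1+t)x)\ge\gamma\min\{t,\delta\}^{\frac{d+1}{2}}
\quad\text{for all }x\in\partial K,\ t>0.
\end{equation}
If $x$ is normal and $u=\sigma_K(x)$, then
\begin{equation}\label{limit}
\lim_{t\to0+}\frac{p((1+t)x)}{t^{\frac{d+1}{2}}}=b(x):=
\frac{q(h_K(u),u)}{d\kappa_d}\cdot\frac{\kappa_{d-1}}{d+1}\,
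(2h_K(u))^{\frac{d+1}{2}}\,\kappa(x)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_1^-$ is convex and contains the origin, $p((1+t)x)$ is nondecreasing
in $t$. We may therefore assume that $t\le\delta$. The point $(1+t)x$ lies
beyond the support hyperplane of $K$ with outer normal $v$ by the signed
distance
\begin{equation}\label{gap}
\Delta(v):=\langle(1+t)x,v\rangle-h_K(v)=t\,h_K(v)-(1+t)\,g_x(v)\le t\,h_K(v),
\end{equation}
and so
\begin{equation}\label{pformula}
p((1+t)x)=\frac1{d\kappa_d}\int_{S^{d-1}}\int_0^{\Delta(v)_+}
q(h_K(v)+s,v)\,\D s\,\HH^{d-1}(\D v).
\end{equation}

Let $u$ be an outer unit normal at $x$. Lemma~\ref{lem:g}(a) gives
$\Delta(v)\ge r_0t-R\|v-u\|^2$. Hence $\Delta\ge r_0t/2$ on the spherical cap
$\|v-u\|^2\le r_0t/(2R)$, whose measure is $\gg t^{(d-1)/2}$. By \eqref{qzero},
the integrand in \eqref{pformula} is at least $q_0$, and \eqref{lower} follows.

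Now let $x$ be normal. If $\Delta(v)>0$, then $g_x(v)<r_1t$. By
Lemma~\ref{lem:g}(c), this forces $\|v-u\|\le M\sqrt t$ for some $M$
independent of $t$. We take $M$ so large that the ball $\|z\|\le M$ in
$u^\perp$ contains the ellipsoid $\frac12\langle A^{-1}z,z\rangle\le h_K(u)$.
As $t\to0$, the domain of integration in \eqref{pformula} shrinks to
$(s,v)=(0,u)$, so the integrand tends uniformly to $q(h_K(u),u)$. It remains to
integrate $\Delta_+$. For small $t$, we substitute $v=v(\sqrt t\,z)$ and obtain
from \eqref{gap} and Lemma~\ref{lem:g}(b) that
\begin{align*}
t^{-\frac{d+1}2}\int_{S^{d-1}}\Delta(v)_+\,\HH^{d-1}(\D v)
&=\int_{\|z\|\le M}\Bigl(h_K(v)-\frac{1+t}{t}\,g_x(v)\Bigr)_+
\frac{\D z}{\sqrt{1-t\|z\|^2}}\\
&\to\int_{u^\perp}\Bigl(h_K(u)-\frac12\langle A^{-1}z,z\rangle\Bigr)_+\D z,
\end{align*}
the integrand converging uniformly for $\|z\|\le M$. With
$z=(2h_K(u)A)^{1/2}\zeta$ and
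$\int_{B^{d-1}}(1-\|\zeta\|^2)\,\D\zeta=\frac{2\kappa_{d-1}}{d+1}$, the last
integral becomes
$\frac{\kappa_{d-1}}{d+1}(2h_K(u))^{(d+1)/2}\kappa(x)^{1/2}$. This proves
\eqref{limit}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted volume approximation by circumscribed polytopes}

Let $\lambda:\R^d\to[0,\infty)$ be locally integrable and continuous at each
point of $\partial K$, and let $V_\lambda$ be the measure with density
$\lambda$. (In \cite{FoHuZi2016}, the weight is written as a function of
$\|y\|$ and $y/\|y\|$.) We consider
\[
X_n:=V_\lambda(K^{(n)}\cap K_1)-V_\lambda(K)
=\int_{K_1\setminus K}\lambda(y)\,\xi_y\,\D y,
\qquad \xi_y:=\ii\{y\in K^{(n)}\}.
\]
After decreasing $\delta$, which does not affect Lemma~\ref{lem:sep}, we may
assume that $\lambda$ is bounded on the shell $L:=(1+\delta)K\setminus K$.
Write $X_n=Y_n+Z_n$, where $Y_n$ is the integral over $L$. By independence,
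$\E\,\xi_y=(1-p(y))^n$, so \eqref{lower} shows that
\begin{equation}\label{far}
\E Z_n\le V_\lambda(K_1)\exp\bigl(-\gamma\delta^{\frac{d+1}2}n\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
Theorem~\ref{main} is the case $q\equiv1\equiv\lambda$ of the following
statement.

\begin{theorem}\label{main-w}
Suppose that $K$ slides freely in a ball and has the origin in its interior,
and that $q$ and $\lambda$ are as above. Then
\[
\lim_{n\to\infty}n^{\frac2{d+1}}\,\E X_n
=c_d\int_{\partial K}q\bigl(h_K(\sigma_K(x)),\sigma_K(x)\bigr)^{-\frac2{d+1}}
\lambda(x)\,\kappa(x)^{-\frac1{d+1}}\,\HH^{d-1}(\D x)<\infty.
\]
\end{theorem}

\begin{proof}
By \eqref{far}, we may replace $X_n$ by $Y_n$. Put $\varepsilon:=n^{-2/(d+1)}$
and abbreviate $u=\sigma_K(x)$ and $y=(1+\varepsilon s)x$. Fubini's theorem and
\eqref{polar} with $t=\varepsilon s$ give
\[
n^{\frac2{d+1}}\,\E Y_n=\int_{\partial K}\int_0^{\delta/\varepsilon}
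\lambda(y)\,(1-p(y))^n\,(1+\varepsilon s)^{d-1}\,h_K(u)\,\D s\,\HH^{d-1}(\D x).
\]
By \eqref{lower}, the integrand is $\ll\exp(-\gamma s^{(d+1)/2})$, which is
integrable on $\partial K\times(0,\infty)$. For normal $x$ and fixed $s>0$,
\eqref{limit} gives $n\,p(y)\to b(x)s^{(d+1)/2}$. By dominated convergence,
$n^{2/(d+1)}\E Y_n$ tends to the finite limit
\begin{multline*}
\int_{\partial K}\lambda(x)\,h_K(u)\int_0^\infty
\exp\bigl(-b(x)s^{\frac{d+1}2}\bigr)\,\D s\,\HH^{d-1}(\D x)\\
=\frac{2}{d+1}\,\Gamma\Bigl(\frac2{d+1}\Bigr)\int_{\partial K}
\lambda(x)\,h_K(u)\,b(x)^{-\frac2{d+1}}\,\HH^{d-1}(\D x).
\end{multline*}
When we insert $b(x)$ from \eqref{limit}, the factor $2h_K(u)$ cancels and the
constants combine to $c_d$.
\end{proof}

\subsection{The variance: proof of Theorem~\ref{var}}
This is again the unweighted case of a more general bound.

\begin{theorem}\label{var-w}
In the setting of Theorem~\ref{main-w}, $\Var X_n\ll n^{-\frac{d+3}{d+1}}$.
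\end{theorem}

\begin{proof}
We have $\Var X_n\le2\Var Y_n+2V_\lambda(K_1)\,\E Z_n$. By \eqref{far}, it
suffices to bound
\[
\Var Y_n=\int_L\int_L\lambda(y)\lambda(y')\Cov(\xi_y,\xi_{y'})\,\D y'\,\D y.
\]
Write $y=(1+t)x$ and $y'=(1+t')x'$. By symmetry, we need only consider
$t'\le t$. If no hyperplane strictly separates both $y$ and $y'$ from $K$, then
\[
\Cov(\xi_y,\xi_{y'})=(1-p(y)-p(y'))^n-(1-p(y))^n(1-p(y'))^n\le0.
\]
Otherwise, we use
$\Cov(\xi_y,\xi_{y'})\le\E\,\xi_y\le\exp(-\gamma nt^{(d+1)/2})$. In this case,
let $v$ be the unit normal of a separating hyperplane, pointing away from $K$.
Then \eqref{gap} shows that $g_x(v),g_{x'}(v)\le r_1t$. If $x_0\in\partial K$
has outer normal $v$, then \eqref{slide} gives
$\|x-x_0\|^2\le2Rg_x(v)\le2Rr_1t$, and likewise for $x'$. Hence $x'$ lies in
the ball $B$ with centre $x$ and radius $\sqrt{8Rr_1t}$. Since
$B\cap\partial K\subset\partial(B\cap K)$ and surface area is monotone on
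convex bodies, $\HH^{d-1}(B\cap\partial K)\ll t^{(d-1)/2}$. By \eqref{polar},
the points $y'$ in question therefore have volume $\ll t^{(d+1)/2}$, and
\[
\Var Y_n\ll\int_0^\delta t^{\frac{d+1}2}\exp\bigl(-\gamma nt^{\frac{d+1}2}\bigr)
\,\D t\ll n^{-\frac{d+3}{d+1}}.\qedhere
\]
\end{proof}

\subsection{Almost sure convergence: proof of Theorem~\ref{lln}}
The last step is the usual subsequence argument, which is also the one used in
\cite{FoHuZi2016}.

\begin{theorem}\label{lln-w}
In the setting of Theorem~\ref{main-w}, $n^{\frac2{d+1}}X_n$ converges almost
surely to the limit stated there.
\end{theorem}

\begin{proof}
Theorem~\ref{var-w} gives
$\Var(n^{2/(d+1)}X_n)\ll n^{-(d-1)/(d+1)}\le n^{-1/3}$, which is summable along
$n_k:=k^4$. Chebyshev's inequality, the Borel--Cantelli lemma and
Theorem~\ref{main-w} yield the assertion along this subsequence. It extends to
all $n$, because $X_{n_{k+1}}\le X_n\le X_{n_k}$ for $n_k\le n\le n_{k+1}$, and
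$n_{k+1}/n_k\to1$.
\end{proof}

\end{document}
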